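\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\mf}{\mathsf{f}}
\newcommand{\mh}{\mathsf{h}}
\newcommand{\mx}{\mathsf{x}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A strong invariance principle for Sinai's walk and Brox's diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare Sinai's walk $S$ with Brox's diffusion $X$ at fixed disorder. Both
live on the scale $(\log t)^2$. When the law of the environment dominates a
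multiple of Lebesgue measure on some interval, we construct them on one
probability space so that almost surely
$\sup_{s\le t}|\sigma^2S_s-X(bs)|=(\log t)^{1+o(1)}$, where $\sigma^2$ and $b$
are constants. This answers the question of an invariance principle between the
two models, and no coupling gives a smaller exponent. Some regularity is needed:
for the symmetric two-point environment, an error $o((\log t)^2)$ cannot be
achieved, whatever time change is allowed.
\end{abstract}

\section{Introduction}
\subsection{The two models}

Let $\omega=(\omega_x,\ x\in\Z)$ be i.i.d.\ variables in $(0,1)$. Given
$\omega$, \emph{Sinai's walk} $S$ starts at $0$ and jumps from $x$ to $x+1$ with
probability $\omega_x$, and to $x-1$ otherwise. We call $P_\omega$ its law and
put $S_t:=S_{\lfloor t\rfloor}$. With $\xi_x:=\log((1-\omega_x)/\omega_x)$, we
always make Sinai's assumption
\begin{equation}\tag{H1}
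\xi_0\text{ is bounded},\qquad \Ee\xi_0=0,\qquad \sigma^2:=\Ee\xi_0^2>0.
\end{equation}
Let $W$ be a two-sided standard Brownian motion. Given $W$, \emph{Brox's
diffusion} $X$ starts at $0$ and has generator
$\frac12e^{W}\frac{\ud}{\ud x}(e^{-W}\frac{\ud}{\ud x})$. We call $P_W$ its law.

Ya.~G.~Sinai \cite{Si} proved that $\sigma^2S_n/(\log n)^2$ converges in law.
S.~Schumacher \cite{Sch} and T.~Brox \cite{Br} obtained the same limit for
$X(t)/(\log t)^2$, and H.~Kesten \cite{Ke} and A.~O.~Golosov \cite{Go} computed
it. Since then the two theories have grown in parallel. Y.~Hu and Z.~Shi found
the same almost sure rates \cite{HS1} and the same limit law for the logarithm of
the local time at a point \cite{HS2}. The local time around the bottom of the
valley was described by N.~Gantert, Y.~Peres and Z.~Shi \cite{GPS} for the walk,
and by P.~Andreoletti and R.~Diel \cite{AD} for the diffusion. The latter paper
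records as open the question of an invariance principle which would explain these
coincidences; see also the survey \cite{Shi}.

Two kinds of links were known. The first one, used in \cite{HS1}, couples the
\emph{potentials} by the theorem of J.~Koml\'os, P.~Major and G.~Tusn\'ady
\cite{KMT}. It controls the exit time of a valley only up to a power of $\log t$,
and while one particle has left and the other has not, their distance is of order
$(\log t)^2$. The second one sends the \emph{disorder to zero} and keeps the
rescaled time bounded. In this regime P.~Seignourel \cite{Se} proved convergence
to $X$, and X.~Geng, M.~Gradinaru and S.~Tindel \cite{GGT} gave a rate. Here the
law of $\omega$ is fixed and we couple the \emph{trajectories} for all times.

\subsection{Preliminary definitions and results}

The potential of the walk is given by $V(0)=0$ and $V(x)-V(x-1)=\xi_x$. We extend
it to $\R$ by $V(y):=V(\lfloor y\rfloor)$. Our regularity assumption is Doeblin's
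condition:
\begin{equation}\tag{H2}
\text{for some $p>0$ and some interval $\mathcal J$,}\qquad
\Pp(\xi_0\in\cdot)\ge p\,\mathrm{Unif}(\mathcal J).
\end{equation}
It holds for instance if $\omega_0$ has a density which is continuous and
positive at one point. Under (H1) and (H2), the Markov chains
$x\mapsto1+e^{\pm\xi}x$ have invariant measures $m_\pm$ such that
$m_\pm([0,x])=\log x+c_\pm+o(1)$, see Lemma \ref{inv}. With $\gamma$ Euler's
constant, we set
\[
\kappa_\pm:=\frac{\sigma^2}{2}e^{-\gamma-c_\pm},\qquad
b:=\frac{\sigma^4}{\kappa_+\kappa_-}=4e^{2\gamma+c_++c_-}.
\]
Here is the main result.

\begin{theorem}\label{main}
Assume \emph{(H1)} and \emph{(H2)}. One can construct $\omega$, $W$, $S$ and $X$
on one probability space so that, conditionally on $(\omega,W)$, $S$ has law
$P_\omega$ and $X$ has law $P_W$, and almost surely, as $t\to\infty$,
\begin{equation}\label{rate}
\sup_{0\le s\le t}|\sigma^2S_s-X(bs)|=O\big(\log t\,(\log\log t)^{A}\big).
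\end{equation}
The exponent $A$ is an absolute constant.
\end{theorem}

As in \cite{KMT}, the error is essentially logarithmic in time. It is also about
the square root of the size of the processes. Thus any limit theorem, weak or
almost sure, which is insensitive to uniform errors $(\log t)^{1+o(1)}$ passes
from one model to the other. The local time profiles of \cite{GPS} and \cite{AD}
are different, but they live on the scale $1$.

Apart from the power of $\log\log t$, the rate is the best possible.

\begin{theorem}\label{lower}
Assume \emph{(H1)}. For any $b>0$ and any coupling of $S$ and $X$, almost surely
\[
\liminf_{t\to\infty}\frac1{\log t}\sup_{0\le s\le t}|\sigma^2S_s-X(bs)|>0.
\]
\end{theorem}

In view of \cite{HS1,HS2} one might expect (H2) to be superfluous. It is not: the
invariance principle fails for the simplest environment of all, even in a much
weaker form.

\begin{theorem}\label{lattice}
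Let $a>0$ and $\Pp(\xi_0=a)=\Pp(\xi_0=-a)=1/2$. There is $c>0$ such that for all
large $n$ and every coupling of $S$ and $X$,
\[
\Pp\Big(\inf_\varphi\sup_{0\le s\le n}|\sigma^2S_s-X(\varphi(s))|
\ge c(\log n)^2\Big)\ge c,
\]
where $\varphi$ runs over the continuous nondecreasing functions with
$\varphi(0)=0$.
\end{theorem}

We do not decide the question for the remaining laws, for example finitely
supported non-lattice ones.

Let us explain these results. Small barriers are crossed a huge number of times
before time $t$. Even a blurred trajectory therefore reveals their resistances
with great accuracy. For the two-point law these resistances keep a trace of the
lattice $a\Z$, which gives Theorem \ref{lattice}. For the same reason, it is not
enough for Theorem \ref{main} to make the potentials close. We cut the line into
short blocks and couple the environments so that the exit probabilities, and the
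means and variances of the exit times, are \emph{exactly equal} in the two
models. The particles can then visit the endpoints of the blocks in the same
order, with almost the same clocks.

\subsection{Representation by transfer matrices}

Put $Y(t):=\sigma^{-2}X(bt)$ and $U(y):=W(\sigma^2y)$. Then $U$ is a Brownian
motion with variance $\sigma^2$, and $Y$ has generator
$(2\kappa_-e^{-U})^{-1}\frac{\ud}{\ud y}\big((\kappa_+e^U)^{-1}\frac{\ud}{\ud y}\big)$.
We call $\kappa_+\int_Ie^U$ the \emph{resistance} and $2\kappa_-\int_Ie^{-U}$ the
\emph{mass} of an interval $I$. For the walk they are $\int_Ie^V$ and
$2\int_Ie^{-V}$. Define
\[
\me:=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\mf:=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\mh:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
\[
E(t):=\mathrm{Id}+t\me,\qquad F(t):=\mathrm{Id}+\lambda t\mf,\qquad
G(\chi):=\mathrm{diag}(\chi,\chi^{-1}).
\]
The \emph{transfer matrices} are, with $\zeta:=(e^\lambda-1)/\lambda$ and
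products ordered from left to right,
\[
T_V[x,x']:=\prod_{x\le k<x'}F(\zeta e^{-V(k)})E(e^{V(k)})F(\zeta e^{-V(k)}),
\]
and the solution of
\[
\partial_{y'}T_U[y,y']=T_U[y,y']\big(\kappa_+e^{U(y')}\me
+2\lambda\kappa_-e^{-U(y')}\mf\big),\qquad T_U[y,y]=\mathrm{Id}.
\]
They have determinant $1$. If we let them act on a row vector, its second
coordinate $u$ solves $\omega_xu(x+1)+(1-\omega_x)u(x-1)=e^\lambda u(x)$ in the
first case, and is a $\lambda$-eigenfunction of the generator of $Y$ in the
second. So for either process started at $x'\in(x,x'')$, the exit time $\tau$ of
$(x,x'')$ satisfies
\begin{equation}\label{exit}
\Ee[e^{-\lambda\tau};\text{exit at }x'']=\frac{T[x,x']_{12}}{T[x,x'']_{12}},\qquad
\Ee[e^{-\lambda\tau};\text{exit at }x]=\frac{T[x',x'']_{12}}{T[x,x'']_{12}},
\end{equation}
the environment being fixed. Our goal is thus to match transfer matrices modulo
$\lambda^3$. Adding a constant to a potential does not change the process, and
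conjugates its transfer matrices by a fixed diagonal matrix.

The letters $C,c,\delta$ denote positive constants which may change from line to
line. Unless otherwise stated they depend only on the law of $\xi_0$.

Section \ref{S2} deals with the environments. Resistances and masses are matched
up to very small errors in Section \ref{S21}, and these errors are removed in
Section \ref{S22}. The three theorems are proved in Section \ref{S3}. Sections
\ref{S32} and \ref{S33} do not use Section \ref{S2}.

\section{Coupling of the environments}\label{S2}

We assume (H1) and (H2) throughout this section.

\subsection{Approximate matching of resistances and masses}\label{S21}

Let $N$ be a large parameter and, for $i\in\Z$,
\[
h_i:=\log^2(N+|i|),\qquad \varepsilon_i:=(N+|i|)^{-2}.
\]
Note that $\sum_i\exp(-ch_i^{2/3})\to0$ as $N\to\infty$. We will cut the line
into \emph{stages}, $I_i=[a_i,a_{i+1}]$ for the walk and $I_i'=[a_i',a_{i+1}']$
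for the diffusion, with $a_i\in\Z$ and $a_0=a_0'=0$. The \emph{ramp} $\hat I_i$
of $I_i$ is the interval of length $h_i$ which starts from the endpoint of $I_i$
nearer to $0$ and goes outwards. We define $\hat I_i'$ in the same way.

\begin{proposition}\label{approx}
One can construct $V$, a continuous process $U$, the stages, and nondecreasing
functions $\rho_i,\rho_i':\R\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] With probability tending to $1$ as $N\to\infty$, the following holds
for all $i$. The lengths of $I_i$ and $I_i'$ lie in $(h_i,h_i^3]$, and
$|V(y)-U(y')|\le Ch_i^3$ for $y\in I_i$, $y'\in I_i'$. The function $\rho_i$
jumps from $0$ to $1$ at an integer of $\hat I_i$ interior to $I_i$, and
$\rho_i'$ increases linearly from $0$ to $1$ on $\hat I_i'$. For both signs,
\begin{equation}\label{match}
\Big|\int_{I_i}e^{\pm V}-\kappa_\pm\int_{I_i'}e^{\pm U}\Big|
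+\int_{\hat I_i}e^{\pm V}+\int_{\hat I_i'}e^{\pm U}
\le e^{-\delta h_i}\int_{a_i-h_i^5}^{a_i+h_i^5}e^{\pm V}.
\end{equation}
\item[(ii)] Almost surely, $|a_i-a_i'|=O(|i|^{1/2}h_i^3)$.
\item[(iii)] Let the $\theta_i$ be uniform on $[-\varepsilon_i,\varepsilon_i]$,
independent of each other and of the construction. Modulo additive constants, the
laws of $V+\sum\theta_i\rho_i$ and $U+\sum\theta_i\rho_i'$ converge in total
variation to those of $V$ and $W(\sigma^2\cdot)$ as $N\to\infty$.
\end{enumerate}
\end{proposition}

The proof rests on two lemmata. The first one defines $c_+$, and $c_-$ is
obtained by changing $\xi$ into $-\xi$. The second one constructs a single stage.

The invariant measure below was studied in \cite{BBE,Bu}. Expansions with a power
error term were proved, under other regularity assumptions, by G.~Giacomin and
R.~L.~Greenblatt \cite{GG} and in \cite{CGGH}, for the random field Ising chain.
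We give a proof under (H2).

\begin{lemma}\label{inv}
The chain $x\mapsto1+e^\xi x$ has an invariant Radon measure $m$ on $[1,\infty)$
such that $|m([0,x])-\log x-c_+|\le Cx^{-\delta}$ for all $x>0$, where $c_+\in\R$
and $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
Let $R_k:=\sum_{0\le j<k}e^{V(j)}$ and $m_n:=n^{-1/2}\sum_{k=1}^n\Pp(R_k\in\cdot)$.
If $\xi$ is an independent copy of $\xi_0$, then $R_{k+1}$ has the law of
$1+e^\xi R_k$. The classical bound $\Pp(\max_{0\le j<k}V(j)\le y)\le C(1+y)k^{-1/2}$
(see \cite[Lemma 2.1]{AGKV}) gives $m_n([0,e^y])\le C(1+y)$ for $y\ge0$. Moreover
\[
c\sqrt n\le\Ee\max_{0\le j\le n}V(j)\le\Ee\log R_{n+1}
=\sum_{k=1}^n\Ee\log\Big(1+\frac{e^{-\xi}}{R_k}\Big)\le C\sqrt n\int\frac{m_n(\ud x)}x.
\]
Hence a vague limit point $m$ of $(m_n)$ is invariant and nonzero, and
$M(y):=m([0,e^y])$ grows at most linearly. Invariance reads
\[
g(y):=\Ee M(y-\xi)-M(y)=m\big((e^y,1+e^y]\big).
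\]
So $g\ge0$ vanishes near $-\infty$, $\int g>0$, and
$\int e^{y/2}g(y)\ud y\le C\int x^{-1/2}m(\ud x)<\infty$. For $\re s>0$ the
two-sided Laplace transforms satisfy $\hat M(s)=\hat g(s)/(\Ee e^{-s\xi}-1)$. By
(H1) and (H2) there is $\delta_0\in(0,1/2)$ such that, in the strip
$|\re s|\le\delta_0$, the denominator has a double zero at $0$ and is bounded
away from zero outside any neighborhood of $0$.

Let $k_\epsilon$ be the triangular probability density on $[-\epsilon,\epsilon]$.
Its transform is $O(1\wedge|\epsilon s|^{-2})$ in the strip, and $1+O(s^2)$ at
$0$. Moving the inversion contour to $\re s=-\delta_0$, we get
\[
M*k_\epsilon(y)=\alpha y+\beta+O(\epsilon^{-1}e^{-\delta_0y}),
\]
where $\alpha=2\hat g(0)/\sigma^2>0$ and $\beta$ do not depend on $\epsilon\le1$.
As $M$ is nondecreasing, $M(y)$ lies between $M*k_\epsilon(y-\epsilon)$ and
$M*k_\epsilon(y+\epsilon)$. We take $\epsilon=e^{-\delta_0y/2}$ and divide $m$ by
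$\alpha$. This proves the bound for $x\ge1$, and it is trivial for $x<1$.
\end{proof}

\begin{lemma}\label{stage}
Let $h$ be large and let $U$ be a Brownian motion with variance $\sigma^2$. There
are a stopping time $\tau$ of $V$, a randomized stopping time $\tau'$ of $U$ and
a coupling of the stopped paths such that, with $R:=\int_0^\tau e^V$,
$R':=\kappa_+\int_0^{\tau'}e^U$ and $P:=e^h+R$:
\begin{enumerate}
\item[(a)] $\Pp(\tau\vee\tau'>nh^2)\le Ce^{-cn}$ for all $n$, and
$|\Ee\tau-\Ee\tau'|\le e^{-\delta h}$;
\item[(b)] both stopped paths stay above $-h-C$, $V(\tau)\le\log P-2h$, and
$\Pp(R\ge e^h)\ge c$;
\item[(c)] with probability at least $1-e^{-\delta h}$, we have $V(\tau)=U(\tau')$,
$|R-R'|\le e^{-\delta h}P$, $\tau\wedge\tau'>h$, and $|V|,|U|\le h/4$ on $[0,h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q_0:=e^h$ and
\[
D_k:=\log Q_k-V(k),\qquad Q_{k+1}:=Q_k+e^{V(k)}\mathbf 1_{\{D_k\le3h/2\}},
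\]
\[
\tau:=\inf\{k:D_k>2h\},\qquad\Lambda:=\log Q_\tau-h,\qquad\Omega:=D_\tau-2h.
\]
We have $-C\le D_k\le2h+C$ up to time $\tau$. A fall of $V$ by $3h$ ends the
stage, which gives the tail of $\tau$. Also
\begin{equation}\label{QP}
Q_\tau\le P\le(1+\tau e^{-3h/2})Q_\tau,\qquad V(\tau)=\Lambda-h-\Omega.
\end{equation}
If $V$ reaches $[h,\infty)$ within $h^3$ steps and before going below $-h/2$,
then $R\ge e^h$. This proves (b) for the walk. We now show that, up to
exponentially small errors, the law of $\Lambda$ depends on that of $\xi_0$ only
through two constants.

\emph{We begin with the overshoot $\Omega$.} The ascending ladder heights of $-V$
are bounded and, by (H2), have an absolutely continuous component. For such a
renewal process, the law of the overshoot above a level $x$ is within
$Ce^{-\delta x}$ in total variation of a law $\pi$ with a bounded nonincreasing
density on $(0,\infty)$ \cite[Theorem VII.2.10]{As}. Let $\bar\Omega$ be the mean
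of $\pi$.

Take a measurable $f$ with $|f|\le1$ and $\int f(q,\cdot)\ud\pi=0$ for every $q$.
Let $g(q,x)$ be the expectation of $f(q,\cdot)$ at the overshoot of $x-V$ above
$2h$, and consider $g(Q_k,D_k)$, $k\le\tau$. When $D_k>3h/2$ its next increment
is centered, because $Q_{k+1}=Q_k$. When $D_k\le3h/2$ this increment is
$O(e^{-\delta h})$, and so is the initial value. Since $\Ee\tau\le Ch^2$, we get
$|\Ee f(Q_\tau,\Omega)|\le e^{-\delta h}$. Therefore
\begin{equation}\label{indep}
\|\mathrm{Law}(\Lambda,\Omega)-\mathrm{Law}(\Lambda)\otimes\pi\|_{TV}\le e^{-\delta h}.
\end{equation}

\emph{We continue with $\Lambda$}, using a smoothed form of the martingales of
J.~Az\'ema and M.~Yor \cite{AY}. For $0<\re s\le1$ let
$\mathcal I_s(D):=\int(1+xe^{-D})^{-s}m(\ud x)$. An integration by parts and
Lemma \ref{inv} give, uniformly in $s$,
\begin{equation}\label{Is}
\mathcal I_s(D)=\int_0^\infty\frac{s\,m([0,we^D])}{(1+w)^{s+1}}\ud w
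=D+c_+-\gamma-\psi(s)+O(|s|e^{-\delta D}),
\end{equation}
where $\psi=\Gamma'/\Gamma$. Consider the process, bounded up to time $\tau$,
\[
(e^{-h}Q_k)^{-s}\mathcal I_s(D_k)=e^{sh}\int(Q_k+e^{V(k)}x)^{-s}m(\ud x).
\]
When $D_k\le3h/2$ its next increment is centered, by invariance of $m$. Otherwise
the term $e^{V(k)}$ is omitted from $Q_{k+1}$, which creates a drift of modulus
at most $|s|e^{-3h/2}\mathcal I_1(2h+C)$. By optional stopping, \eqref{Is} and
\eqref{indep},
\begin{equation}\label{mellin}
\big(2h+\bar\Omega+c_+-\gamma-\psi(s)\big)\Ee e^{-s\Lambda}
=h+c_+-\gamma-\psi(s)+O\big((1+|s|)e^{-\delta h}\big).
\end{equation}

\emph{We turn to the Brownian motion.} Let $Q_y':=e^h+\kappa_+\int_0^ye^U$. Run
$U$ until $\log Q_y'-U(y)$ reaches $2h+\bar\Omega$, and call $h+\Lambda'$ the
value of $\log Q'$ at that time. Then use Skorokhod's embedding to add an
independent increment $\bar\Omega-\Omega'$, where $\Omega'$ has law $\pi$. This
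defines $\tau'$, and $U(\tau')=\Lambda'-h-\Omega'$. The tail of $\tau'$ and the
lower bound on $U$ follow as for the walk. The last piece changes $\log Q'$ by at
most $C\tau'e^{-2h}$.

Put $\beta:=2\kappa_+/\sigma^2$ and $m'(\ud x):=e^{-\beta/x}\ud x/x$ on
$(0,\infty)$. Then $m'([0,x])=\log x-\log\beta-\gamma+O(1/x)$. By the choice of
$\kappa_+$, \eqref{Is} thus holds for $m'$ with the same $c_+$. An integration by
parts shows that
\[
\int(q+e^vx)^{-s}m'(\ud x)=\int_0^\infty(q+w)^{-s}e^{-\beta e^v/w}\frac{\ud w}w
\]
is annihilated by $\frac{\sigma^2}2\partial_v^2+\kappa_+e^v\partial_q$, the
generator of $(Q',U)$. So $\Lambda'$ also satisfies \eqref{mellin}.

\emph{End of the proof.} Let $s\to\mathrm it$, with $t\ne0$ real. We have
$|\im\psi(\mathrm it)|=\frac1{2|t|}+\frac\pi2\coth\pi|t|\ge\frac\pi2$, so the
characteristic functions of $\Lambda$ and $\Lambda'$ differ by at most
$C(1+|t|)e^{-\delta h}$. Add to each variable an independent Gaussian with
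standard deviation $e^{-\delta h/4}$. The resulting densities differ by at most
$Ce^{-\delta h/2}$, and have mass at most $e^{-ch}$ outside $[-1,Ch^3]$. With a
smaller $\delta$, we can therefore achieve $|\Lambda-\Lambda'|\le e^{-\delta h}$
with probability $1-e^{-\delta h}$.

A shift by $x$ moves $\pi$ by at most $C|x|$ in total variation. By \eqref{indep}
we can thus also achieve $\Omega'-\Omega=\Lambda'-\Lambda$ with probability
$1-e^{-\delta h}$. We extend this coupling to the paths by conditional laws. Then
\eqref{QP} gives the first two claims of (c). The others follow from the
exponential maximal inequality, since a stage cannot end before time $h$ if the
path stays in $[-h/4,h/4]$. Finally $\sigma^2\Ee\tau=\Ee V(\tau)^2$ and
$\sigma^2\Ee\tau'=\Ee U(\tau')^2$. The fourth moments of $V(\tau)$ and $U(\tau')$
are $O(h^4)$, so (c) completes the proof of (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
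On $\R_+$ we concatenate independent stages. For stage $i\ge0$ we apply Lemma
\ref{stage} with $h=h_i$ to the increments of $V^{(i)}:=(-1)^iV$ and of
$(-1)^iU$. The constant is $\kappa_+$ for even $i$ and $\kappa_-$ for odd $i$.
This produces a random walk and a Brownian motion. With probability tending to
$1$, (c) holds at every stage, and the lengths and oscillations are as stated in
(i). Let
\[
P_i:=e^{V^{(i)}(a_i)+h_i}+\int_{I_i}e^{V^{(i)}}\quad(i\ge0),\qquad P_{-1}:=e^{2h_0}.
\]
Applying (b) to stages $i-1$ and $i$, we get
\begin{equation}\label{shadow}
V^{(i-1)}\le\log P_{i-1}-h_i+C\quad\text{on }I_i,
\end{equation}
and the same bound for $(-1)^{i-1}U$ on $I_i'$. Hence the left side of
\eqref{match} is at most $e^{-\delta h_i}P_i$ for the sign $(-1)^i$, by (c), and
at most $e^{-\delta h_i}P_{i-1}$ for the other sign, by \eqref{shadow}.

It remains to bound $P_i$ and $P_{i-1}$. By \eqref{shadow},
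$P_{j+1}\le CP_{j-1}+\int_{I_{j+1}}e^{V^{(j+1)}}$. We iterate this backwards
until we meet the origin or an index $j$ with $P_j\le2\int_{I_j}e^{V^{(j)}}$.
These last events are independent and have probability at least $c$. So with
probability tending to $1$ at most $h_i^{2/3}$ iterations are needed, for every
$i$. Also $\int_0^{h_0^4}e^{\pm V}\ge e^{2h_0}$ with probability tending to $1$,
which takes care of the origin. Since $C^{h_i^{2/3}}=e^{o(h_i)}$, we obtain
\eqref{match}.

On $\R_-$ we apply the same construction, independently, to the walk
$k\mapsto V(-1-k)-V(-1)$. Its steps have the law of $-\xi_0$, so the Brownian
motion $U^\circ$ that we get matches $e^{\pm(V-V(-1))}$ with
$\kappa_\mp e^{\pm U^\circ}$. We define $\rho_i'$ as in (i) and put
\[
U:=U^\circ+d\,(1-\rho_{-1}')\quad\text{on }\R_-,\qquad d:=V(-1)+\log(\kappa_-/\kappa_+).
\]
Then $\kappa_\pm e^{\pm U}=\kappa_\mp e^{\pm(U^\circ+V(-1))}$ beyond the first
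ramp, and \eqref{match} holds on $\R_-$ too.

By (H2) we can mark the steps of $V$ so that the pairs (mark, step) are i.i.d., a
step is marked with probability $p$, and a marked step is uniform on $\mathcal J$.
If $\xi_x$ is the first marked step of stage $i$, going outwards, we put
$\rho_i:=\mathbf 1_{[x,\infty)}$. If there is none we put $\rho_i:=0$. This step
is in the ramp with probability $1-e^{-ch_i}$, so (i) is proved. Point (ii)
follows from (a) and Kolmogorov's criterion, because
$\sum_{i\ne0}h_i^4/(|i|h_i^6)<\infty$.

For (iii), reveal the marks and steps of $V$ outwards. Given the past, the first
marked step of stage $i$ is uniform on $\mathcal J$, and adding $\theta_i$
changes its law by at most $C\varepsilon_i$. Successive maximal couplings give a
total error $C\sum\varepsilon_i=o(1)$. On each half-line, $U+\sum\theta_i\rho_i'$
is a Brownian motion plus an adapted drift, whose Cameron--Martin norm is at most
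$C(|d|+\sum\varepsilon_i)h_0^{-1/2}=o(1)$. We conclude by Girsanov's theorem and
Pinsker's inequality.
\end{proof}

\subsection{Exact matching of the transfer matrices}\label{S22}

The main result of this section is the following.

\begin{proposition}\label{exact}
For every $\eta>0$ there is a coupling of $V$ and $U=W(\sigma^2\cdot)$ such that,
with probability at least $1-\eta$, there exist $v_0\in\R$ and increasing
sequences $(x_l)_{l\in\Z}$ in $\Z$ and $(y_l)_{l\in\Z}$ in $\R$ with
$x_{l+1}-x_l\ge2$,
\begin{equation}\label{equal}
T_V[x_l,x_{l+1}]=T_{U+v_0}[y_l,y_{l+1}]\mod\lambda^3\qquad\text{for all }l,
\end{equation}
and, as $|l|\to\infty$,
\begin{equation}\label{sizes}
(x_{l+1}-x_l)+(y_{l+1}-y_l)+|l|^{-1/2}|x_l-y_l|=O(\log^{50}|l|).
\end{equation}
\end{proposition}

Modulo $\lambda^3$ a transfer matrix has seven parameters, and they are very
unequally sensitive to the potential. To compare two such matrices, we first
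write each of them exactly as a word $E(t_1)F(t_2)\cdots F(t_K)$, where the $t_j$
are close to the resistances of the large peaks and the masses of the large
valleys. This is an exact form of the picture behind the renormalization of
P.~Le~Doussal, C.~Monthus and D.~S.~Fisher \cite{LMF}. We then use the noise
$\theta$ to make the two words equal.

We work in the ring $\mathcal R:=\C[\lambda]/(\lambda^3)$. Call
$1+\beta'\lambda+\beta''\lambda^2$ \emph{$L$-regular} if $|\beta'|\le L$ and
$|\beta''|\le L^2$. A product of $n$ such elements is $nL$-regular. An inverse is
$2L$-regular, and so is a barycenter with complex weights of total modulus at
most $2$.

\begin{lemma}\label{word}
There are absolute constants $q_1,\dots,q_8\in(0.99,1.01)$ and
$\eta_1\in(0,0.01)$ such that the following holds for $H$ large. Let $K$ be even,
$16\le K\le H$, $1\le L\le e^{5H/3}$ and $v,v'\in\R$. Let $t_0,\dots,t_{K+1}\in\C$
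and the $L$-regular elements $\beta_0,\dots,\beta_{K+1},\chi$ be holomorphic
functions of a parameter $\theta$ in a polydisc, real for real $\theta$. Assume
that
\begin{gather}
|t_jt_{j+1}|\ge Le^{\sqrt H}\quad(1\le j<K),\qquad
|t_0|\le e^{H/2-v},\qquad|t_{K+1}|\le e^{H/2+v'},\label{w1}\\
\big|\log|t_j|-q_jH+(-1)^jv\big|\vee\big|\log|t_{K-8+j}|-q_jH+(-1)^jv'\big|
\le2\eta_1H\label{w2}
\end{gather}
for $1\le j\le8$. Then there are holomorphic functions $\vartheta_j(\theta)$,
real for real $\theta$, such that $|\vartheta_j|\le e^{-\sqrt H/2}$ and, over
$\mathcal R$,
\begin{multline}\label{rewrite}
F(t_0\beta_0)E(t_1\beta_1)F(t_2\beta_2)\cdots F(t_K\beta_K)E(t_{K+1}\beta_{K+1})G(\chi)\\
=E(t_1e^{\vartheta_1})F(t_2e^{\vartheta_2})\cdots F(t_Ke^{\vartheta_K}).
\end{multline}
\end{lemma}

\begin{proof}
For $s\in[0,1]$ and $|\vartheta_j|\le1$, put
$u_j:=t_je^{\vartheta_j}(1+s(\beta_j-1))$, $1\le j\le K$. Let $g_j$ be the
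product of the first $j$ factors of $E(u_1)F(u_2)\cdots F(u_K)$, and
\[
B:=F(st_0\beta_0),\qquad B':=E(st_{K+1}\beta_{K+1})G(1+s(\chi-1)).
\]
We look for $\vartheta(s)$, with $\vartheta(1)=0$, such that $Bg_KB'$ does not
depend on $s$. Write $\Ad(g)Z=gZg^{-1}$ and
\[
\mh_j:=\Ad(g_j)\mh,\qquad
\mx_j:=\begin{cases}u_j\Ad(g_j)\me&(j\text{ odd}),\\
\lambda u_j\Ad(g_j)\mf&(j\text{ even}).\end{cases}
\]
With a dot for $\ud/\ud s$, the equation to solve is
\begin{equation}\label{ode}
-\sum_j\dot\vartheta_j\mx_j=B^{-1}\dot B+\Ad(g_K)(\dot B'B'^{-1})
+\sum_j\frac{\beta_j-1}{1+s(\beta_j-1)}\mx_j.
\end{equation}
It takes place in the Lie algebra $\mathfrak n$ with basis
$\me,\lambda\me,\lambda^2\me,\lambda\mh,\lambda^2\mh,\lambda\mf,\lambda^2\mf$.
We say that an element of $\mathfrak n$ is \emph{$\epsilon$-small} if it equals
\[
\sum_{k=0}^2\sum_{j=1}^Kc_{jk}(L\lambda)^k\mx_j\qquad\text{with }\sum|c_{jk}|\le\epsilon,
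\]
the scalars $c_{jk}$ being holomorphic in $(\theta,\vartheta)$, continuous in
$s$, and real for real arguments. Multiplication by $L\lambda$ preserves this
property. Multiplication by a $CL$-regular element changes $\epsilon$ by a
bounded factor.

\emph{We begin with the choice of the constants.} The elements $\me$ and
$\lambda\mf$ generate $\mathfrak n$. Let $\mathcal V_k$ be the Zariski closure of
the set of words $E(z_1)F(z_2)\cdots$ with $k$ letters $z_j\in\C$. It is
irreducible. If $\dim\mathcal V_k=\dim\mathcal V_{k+1}$, then
$\mathcal V_k=\mathcal V_{k+1}$ is stable under right multiplication by all
$E(z)$ and $F(z)$, hence has dimension $7$. Thus $\dim\mathcal V_7=7$, and for
$u_j=z_j$ the determinant $J(z_1,\dots,z_7)$ of $\mx_1,\dots,\mx_7$ is a nonzero
polynomial.

Let $\eta_0<0.01$ be a small absolute constant. Take $q_8=1$ and $|q_j-1|<\eta_0$
such that the numbers $\sum_jn_j(q_j-1)$ attached to the monomials
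$\prod z_j^{n_j}$ of $J$ are distinct. For $\eta_1<\eta_0$ small enough, a single
monomial dominates whenever $|\log|z_j|-(q_j-1)H|\le3\eta_1H$. Then
$|J(z)|\ge e^{-C_0\eta_0H}$. Here and below $C_0$ denotes absolute constants
which do not depend on $\eta_0$.

\emph{We continue with the two ends of the word.} Substitute
$\lambda=e^{-2H}\hat\lambda$, and conjugate by the diagonal matrix which sends
$\me$ to $e^{-H-v}\me$. The first eight letters become $z_j(1+O(e^{-H/3}))$,
coefficientwise in $\hat\lambda$, with $z_j=t_je^{\vartheta_j-H+(-1)^jv}$. By
\eqref{w2}, the new coordinates of $\mx_1,\dots,\mx_7$ are at most
$e^{C_0\eta_0H}$, and their determinant has modulus at least $e^{-C_0\eta_0H}$.
By \eqref{w1} and $L\le e^{5H/3}$, the new coordinates of
\[
L\lambda\mh_0,\qquad L\lambda\mh_1,\qquad B^{-1}\dot B
\]
are at most $e^{-H/3+C_0\eta_0H}$. If $\eta_0$ is small enough, Cramer's rule
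shows that these three elements are $e^{-H/4}$-small. After conjugation by
$g_{K-8}^{-1}$, the same argument with $v'$ and $\mx_{K-7},\dots,\mx_{K-1}$ shows
that $L\lambda\mh_K$ and $\Ad(g_K)(\dot B'B'^{-1})$ are $e^{-H/4}$-small.

\emph{We now propagate along the word.} We have
$\Ad(e^{u\me})\mh=\mh-2u\me$, $\Ad(e^{u\me})\mf=\mf+u\mh-u^2\me$,
$\Ad(e^{u\mf})\mh=\mh+2u\mf$ and $\Ad(e^{u\mf})\me=\me-u\mh-u^2\mf$. Therefore
\begin{align}
\mh_j-\mh_{j-1}&=2(-1)^j\mx_j&&(1\le j\le K),\label{r1}\\
\lambda(\mh_j+\mh_{j-1})&=2(-1)^{j+1}\Big(\frac{\mx_{j+1}}{u_ju_{j+1}}
-\frac{\mx_{j-1}}{u_{j-1}u_j}\Big)&&(1<j<K).\label{r2}
\end{align}
By \eqref{w1}, \eqref{r2} and induction on $j$, every $L\lambda\mh_j$ is
$\epsilon$-small with $\epsilon:=CKe^{-\sqrt H}$. By \eqref{r1}, so are the $2K$
elements $(L\lambda)^k\mx_j$, $k=1,2$. This is a linear system for these
elements, of the form $\mathbf y=\mathbf A\mathbf y+\mathbf A'\mathbf x$ with
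$\mathbf x=(\mx_j)$ and absolute row sums at most $\epsilon\le1/2$. Its Neumann
series expresses each $(L\lambda)^k\mx_j$ through the $\mx_i$ alone, with
coefficients of total modulus at most $2\epsilon$.

The right side of \eqref{ode} is thus $\sum_jc_j\mx_j$ with
$\sum|c_j|\le CK^2e^{-\sqrt H}$, and the $c_j$ are holomorphic in
$(\theta,\vartheta)$ and real for real arguments. We solve
$\dot\vartheta_j=-c_j$ from $s=1$ to $s=0$ and get \eqref{rewrite}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
We start from the construction of Proposition \ref{approx}, and $U$ denotes the
process given there. It differs from a Brownian motion by a bounded function.

\emph{Choice of the blocks.} Fix a piecewise linear function on $[-1,1]$ whose
successive extreme values are
\[
-1,\ \ q_1,-q_2,\dots,q_7,-q_8,\ \ q_1,-q_2,\dots,q_7,-q_8,\ \ 1,
\]
and whose central ascent, from $-q_8$ to $q_1$, passes through the origin. Tile
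each half-line by intervals of length $2H^2$, where $H=\log^{20}(N+|y|)$ and $y$
is the endpoint nearer to $0$. Write $h:=H^{1/10}$. A tile with center $y_*$ is
\emph{good} if $(U(y_*+H^2\cdot)-U(y_*))/H$ is within $\eta_1$ of this function
on $[-1,1]$. By scaling, the support theorem and independence of increments, the
following holds everywhere with probability tending to $1$. Among $\lceil h\rceil$
consecutive tiles one is good, and $U$ oscillates by less than $H/2$ on any
interval of length $H^2/h$. We work on this event and on that of Proposition
\ref{approx}(i).

A \emph{block} is the interval between the centers of two consecutive good tiles.
Its length is at most $Ch^{21}$. The values of $h$ and $h_i$ on a block agree up
to a factor $1+o(1)$, uniformly as $N\to\infty$. We use the $H$ of its left tile.

Recall from \cite{Br,NP} that $y$ is a \emph{$D$-minimum} if on each side of $y$
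the path rises by $D$ before going below $U(y)$; $D$-maxima are defined
symmetrically. They alternate. Two consecutive $D$-extrema differ in height by at
least $D$, and between them the path never moves back by more than $D$. A block
contains at most $Ch^2$ $H$-extrema. By the pigeonhole principle there is
$D\in[H,3H/2-h^7]$ such that all its $D$-extrema are also $(D+h^7)$-extrema. Call
them $z_1'<\dots<z_K'$, and call $z_0',z_{K+1}'$ the ends of the block. The first
eight and the last eight lie in the good tiles, so $z_1'$ is a maximum and
$K\ge16$ is even.

We move each $z_j'$ to the nearest $a_i'$, and call $z_j$ the corresponding
$a_i$. The above statements on heights then hold for both $U$ and $V$, up to
errors $Ch^3$. The ends of the blocks are the points $y_l$ and $x_l$, and
\eqref{sizes} follows from (i) and (ii).

\emph{The perturbation.} On each slope $[z_j',z_{j+1}']$, $0\le j\le K$, select
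the stage in which $U$ first comes within $h^7/2$ of $U(z_{j+1}')$. Up to this
stage, both potentials stay at distance at least $h^7/3$ from the final height of
the slope. From this stage on, they stay at distance at least $h^7/3$ from its
initial height.

Fix the variables $\theta_i$ of the other stages, with the same values for the
two models. Rename those of the selected stages $\theta=(\theta_0,\dots,\theta_K)$,
and let them range over the complex polydisc $|\theta_j|<1/(10K)$. We add
$\sum\theta_i\rho_i$ to $V$ and $\sum\theta_i\rho_i'$ to $U$, the sums being over
the stages of the block. These perturbations have modulus at most $1/5$. Let
$T(\theta)$ and $T'(\theta)$ be the resulting transfer matrices of the block.

Put $z_{-1}:=z_0$ and $z_{K+2}:=z_{K+1}$. For $0\le j\le K+1$, let $t_j(\theta)$
be the perturbed resistance ($j$ odd) or mass ($j$ even) of $[z_{j-1},z_{j+1}]$,
and define $t_j'(\theta)$ similarly for $U$. We claim that for $1\le j\le K$,
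both $t_j(\theta)$ and $t_j'(\theta)$ are equal to
\begin{equation}\label{tj}
t_j(0)\exp\big((-1)^{j+1}(\theta_0+\dots+\theta_{j-1})+O(e^{-\delta h})\big).
\end{equation}
Indeed, only the stages strictly between the two selected ones contribute
significantly. Off its ramp, each of them is multiplied by a constant which is
the same in the two models. We then sum \eqref{match} over these stages. The
right sides extend at most $Ch^5$ beyond $[z_{j-1},z_{j+1}]$, and there $V$ is at
distance at least $H/2$ from $V(z_j)$. So their sum is at most
$e^{-\delta h}t_j(0)$, with a smaller $\delta$.

\emph{Factorization.} Let $T$ be the transfer matrix of an ascending slope, in
either model, and let $r$ and $\mu$ be its resistance and mass. The coefficients
of $T$ are iterated integrals in which resistances and masses alternate. The
double integral of a resistance followed by a mass is bounded, with moduli
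inside, by $L_0:=e^{D+Ch^3}$, since the potential never falls by more than
$D+Ch^3$. Grouping the factors in such pairs, we see that $T_{11}$, $T_{12}/r$
and $T_{21}/(\lambda\mu)$ are $CL_0$-regular. For the walk we also use that
$\zeta$ is $1$-regular. Hence
\[
T=F\Big(\frac{T_{21}}{\lambda T_{11}}\Big)G(T_{11})E\Big(\frac{T_{12}}{T_{11}}\Big)
=F(\mu\beta)G(\chi)E(r\tilde\beta)
\]
with $CL_0$-regular $\beta,\chi,\tilde\beta$. For a descending slope we use
$T_{22}$ and get $E(r\tilde\beta)G(\chi)F(\mu\beta)$.

We multiply these expressions and move the diagonal factors to the right, by
$G(\chi)E(t)=E(\chi^2t)G(\chi)$ and $G(\chi)F(t)=F(\chi^{-2}t)G(\chi)$. After
merging adjacent letters of the same kind, $T(\theta)$ takes the form of the left
side of \eqref{rewrite}, with letters $t_j(\theta)$ and $L:=e^{D+h^4}$. The same
holds for $T'(\theta)$, with letters $t_j'(\theta)$. We have
$|t_jt_{j+1}|\ge e^{D+h^7-Ch^3}\ge Le^{\sqrt H}$ for $1\le j<K$, and the same for
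$t_j'$ by \eqref{tj}. The other conditions in \eqref{w1} and \eqref{w2} hold with
$v=V(z_0)$ and $v'=V(z_{K+1})$, because the two tiles are good.

By Lemma \ref{word} and \eqref{tj},
\[
T(\theta)=E\big(t_1(0)e^{\Phi_1(\theta)}\big)F\big(t_2(0)e^{-\Phi_2(\theta)}\big)
\cdots F\big(t_K(0)e^{-\Phi_K(\theta)}\big),
\]
where $\Phi_j(\theta)=\theta_0+\dots+\theta_{j-1}+O(e^{-\delta h})$ is
holomorphic, and real for real $\theta$. Set $\Phi_0:=0$,
$\Phi_{K+1}:=\theta_0+\dots+\theta_K$ and $\Psi:=(\Phi_{j+1}-\Phi_j)_{0\le j\le K}$.
Define $\Psi'$ from $T'$ in the same way, with the same numbers $t_j(0)$. Then
\begin{equation}\label{psi}
\Psi(\theta)=\Psi'(\theta')\quad\Longrightarrow\quad
T(\theta)=T'(\theta')\ \text{ and }\ \textstyle\sum_j\theta_j=\sum_j\theta_j'.
\end{equation}

\emph{End of the proof.} By Cauchy's estimates, $\Psi$ and $\Psi'$ are within
$e^{-\delta h}$ of the identity in $C^1$ norm on the real box
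$\prod[-\varepsilon_i,\varepsilon_i]$ of the selected stages. This box has
dimension at most $Ch^2$, and sides at least $e^{-3\sqrt h}$. So both maps are
injective on it, with Jacobian $1+O(e^{-\delta h})$, and they send its uniform
law to laws within $e^{-\delta h}$ of it in total variation. We can thus couple
two uniform vectors $\theta,\theta'$ so that $\Psi(\theta)=\Psi'(\theta')$ with
probability $1-2e^{-\delta h}$.

We do this independently in all blocks, and take $\theta'=\theta$ outside the
event on which we have worked. Given the construction of Proposition
\ref{approx}, each of the full sequences $(\theta_i)$, $(\theta_i')$ has the
product uniform law. With probability tending to $1$ all the couplings succeed.
By \eqref{psi}, the stages to the left of a block then shift both potentials by
the same constant. So $V+\sum\theta_i\rho_i$ and $U+\sum\theta_i'\rho_i'$ have
the same transfer matrices modulo $\lambda^3$ on all blocks. We normalize both
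potentials to vanish at $0$, which produces $v_0$. By (iii), a modification on an
event of small probability gives them their exact laws.
\end{proof}

\section{Proof of the main results}\label{S3}

We will use a consequence of the laws of the iterated logarithm of \cite{HS1}:
under (H1), almost surely for large $t$,
\begin{equation}\label{range}
\sup_{s\le t}\big(|S_s|+|X(s)|\big)\le(\log t)^2\log\log t.
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{S31}

We first pass from the environments to the trajectories. Throughout this section
$u:=(\log\log t)^{51}$.

\begin{proposition}\label{paths}
For almost every $(\omega,W)$ for which the conclusion of Proposition \ref{exact}
holds, there is a coupling of $P_\omega$ and $P_W$ under which \eqref{rate} holds
almost surely, with $A=102$.
\end{proposition}

\begin{proof}
In this proof constants may depend on the environments. By recurrence, $S$ and
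$Y$ reach $x_0$ and $y_0$ in finite time. From then on, we record their
successive visits to a point $x_l$, respectively $y_l$, different from the last
one. The indices form a Markov chain on $\Z$. Given this chain, the durations of
the steps are independent, with laws depending only on the directed edge
$(l,l\pm1)$. By \eqref{exit} and \eqref{equal}, the two chains have the same law,
and the durations have the same means and variances. We use one chain for both
processes and, for each directed edge, one i.i.d.\ stack of durations per process.

Let $M_l:=\exp(C\log^{50}(|l|+2))$. From any starting point, the mean exit time
of two adjacent blocks is at most their resistance times their mass. By
\eqref{equal} these quantities are the same in both models. By \eqref{sizes} and
(H1) the product is at most $M_l$, and each exit has probability at least $1/M_l$
from the middle point. After increasing $C$, each centered duration $\varsigma$
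therefore satisfies $\Ee e^{|\varsigma|/M_l}\le2$. Its variance is at least $c$,
because the walk begins with a geometric number of loops $x_l\to x_l+1\to x_l$,
independent of what follows.

We now use the theorem of A.~I.~Sakhanenko \cite{Sa}, see \cite[Theorem 1]{Za}.
If independent centered variables satisfy
$\alpha\Ee|\varsigma_j|^3e^{\alpha|\varsigma_j|}\le\Ee\varsigma_j^2$, they can be
coupled with independent centered Gaussian variables $\varsigma_j^*$ of the same
variances so that, for an absolute $c>0$,
\[
\Ee\exp\Big(c\alpha\max_{k\le n}\Big|\sum_{j\le k}(\varsigma_j-\varsigma_j^*)\Big|\Big)
\le1+\alpha\Big(\sum_{j\le n}\Ee\varsigma_j^2\Big)^{1/2}.
\]
Here we can take $\alpha=cM_l^{-3}$. We split the two stacks of an edge into
groups of sizes $2^k$ and couple both with the same Gaussian variables,
independently over groups and edges. By the Borel--Cantelli lemma, the sums of
their first $n$ terms differ by $O(M_l^3\log^2(n+|l|+2))$, almost surely and
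uniformly in $n$ and $l$. The paths between the recorded visits are sampled from
their conditional laws.

Let $\tau_n$ and $\tau_n'$ be the times of the $n$th recorded visit of $S$ and
$Y$. By \eqref{range}, the indices used by $S$ before time $2t$ are
$O((\log t)^2\log\log t)$. Summing over the edges, we get for large $t$
\begin{equation}\label{lag}
|\tau_n-\tau_n'|\le e^u/2\qquad\text{whenever }\tau_n\le2t.
\end{equation}
In particular $\tau_n\sim\tau_n'$. Suppose that $\tau_n'\le t<\tau_{n+1}'$, and
let $l$ be the index at the $n$th visit. Then $Y(t)\in[y_{l-1},y_{l+1}]$. By
\eqref{lag} there is an integer $k\in[\tau_n,\tau_{n+1}]$ with
$|k-\lfloor t\rfloor|\le e^u$, and $S_k\in[x_{l-1},x_{l+1}]$. So
$|S_k-Y(t)|=O(u\log t)$ by \eqref{sizes}. Finally $|S_k-S_t|=O(u^2\log t)$ by
Lemma \ref{modulus} below.
\end{proof}

\begin{lemma}\label{modulus}
Almost surely for large $t$, we have $|S_k-S_{k'}|\le Cu^2\log t$ for all
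$k,k'\le2t$ with $|k-k'|\le e^u$.
\end{lemma}

\begin{proof}
It is enough to take $t=2^n$. Cut $\Z$ into intervals of length $\lceil u^2\rceil$.
The increments of $V$ across them are independent. Each is at least $2u$ with
probability at least $c$, and at most $-2u$ with probability at least $c$. So
with probability $1-t^{-c}$, every run of $\lceil\log t\rceil$ consecutive
intervals meeting $[-\log^3t,\log^3t]$ contains $c\log t$ intervals of each kind.

By reversibility, the walk started at $x$ is at $x'$ at a given time with
probability at most $Ce^{V(x)-V(x')}$. It therefore climbs an interval of height
$2u$ within time $e^u$ with probability at most $Ce^{-u}$. By the strong Markov
property, it crosses a given run within time $e^u$ with probability at most
$(Ce^{-u})^{c\log t}\le t^{-3}$. We sum over the starting times, and conclude by
\eqref{range} and the Borel--Cantelli lemma.
\end{proof}

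It remains to remove the exceptional probability $\eta$. We do this by an
augmenting path argument; see \cite{Ja} for the general problem of couplings
carried by an equivalence relation.

\begin{lemma}\label{equiv}
Let $\mu,\nu$ be probability measures on a Polish space and $\sim$ a universally
measurable equivalence relation. If for every $\eta>0$ some coupling of $\mu$ and
$\nu$ gives mass at least $1-\eta$ to $\{x\sim y\}$, then some coupling gives it
mass $1$.
\end{lemma}

\begin{proof}
Let $\pi$ be a measure of mass $1-\epsilon$ carried by $\{x\sim y\}$, with
marginals $\pi_1\le\mu$ and $\pi_2\le\nu$. It is enough to enlarge $\pi$ to a
measure of the same kind with mass at least $1-\epsilon/2$, since we can then
iterate and take the increasing limit.

Let $\pi'$ be any measure of this kind with mass at least $1-\epsilon/2$. Write
$\pi'=\mu(\ud x)\mathcal A(x,\ud y)$ and $\pi=\nu(\ud y)\mathcal B(y,\ud x)$ with
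sub-Markov kernels. Start a particle from $\mu-\pi_1$ and apply $\mathcal A$ and
$\mathcal B$ alternately until it is killed. Since
$\mu\mathcal A\mathcal B\le\nu\mathcal B=\pi_1$, induction gives
$\sum_k(\mu-\pi_1)(\mathcal A\mathcal B)^k\le\mu$. So the particle is killed
after finitely many steps. The mass killed by $\mathcal A$ is at most
$\mu(1-\mathcal A1)\le\epsilon/2$. The rest is killed by $\mathcal B$, at a point
whose distribution is at most $(1-\mathcal B1)\nu=\nu-\pi_2$. This point is
equivalent to the starting point, and we add their joint distribution to $\pi$.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Call two laws on c\`adl\`ag
paths equivalent if they can be coupled so that the difference of the paths is
almost surely $O(\log t(\log\log t)^{102})$. This is an equivalence relation, by
gluing of couplings. It is analytic, as the projection of a Borel set of
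couplings. We pull it back to the disjoint union of the two spaces of
environments, by attaching to $\omega$ the law of $\sigma^2S$ and to $W$ the law
of $X(b\,\cdot)$. By Propositions \ref{exact} and \ref{paths}, Lemma \ref{equiv}
applies. It gives a coupling with $\omega\sim W$ almost surely. The
Jankov--von Neumann selection theorem then provides a suitable coupling of
$P_\omega$ and $P_W$ depending measurably on $(\omega,W)$. \hfill$\square$

\subsection{Proof of Theorem \ref{lower}}\label{S32}

As in the argument of P.~B\'artfai \cite{Ba} for sums of independent variables,
we look at increments over logarithmic times. Put $\epsilon:=b/(2\sigma^2)$;
constants may depend on $b$. Suppose that $X$ moves by $j-1$ within a time
$\epsilon j$. During the corresponding time $\epsilon j/b$, $\sigma^2S$ moves by
at most $j/2+\sigma^2$, so the error is at least $j/4-C$. It is thus enough to
find such a move before time $bt$, with $j=\lfloor\delta\log t\rfloor$.

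Let $w_k:=\sup_{|y-k|\le1}|W(y)-W(k)|$. We write $X$, started at $k$, as a
time-changed Brownian motion $B$ in the scale $\int_k^xe^{W-W(k)}$. Then $X$ hits
$k+1$ within time $\epsilon$ as soon as $B$ hits $e^{w_k}$ before $-e^{-w_k}$ and
within time $s:=\epsilon e^{-2w_k}$. By the reflection principle this has
probability at least
\[
P\big(e^{w_k}\le B(s)\le e^{w_k}+2e^{-w_k}\big)\ge\exp(-Ce^{4w_k}).
\]
The variables $e^{4w_k}$ are stationary and $1$-dependent, with moments of all
orders. By Rosenthal's inequality and the Borel--Cantelli lemma, almost surely
for large $j$ we have $\sum_{k=x}^{x+j}e^{4w_k}\le Cj$ for all integers
$|x|\le j^4$.

So from any $x\in[-j^4,j^4]$, the diffusion hits $\lfloor x\rfloor+j$ within time
$\epsilon j$ with probability at least $e^{-Cj}$. This is at least $t^{-1/2}$ if
$\delta$ is small. Cut $[0,bt]$ into windows of length $\epsilon j$. The
probability that $X$ stays in $[-j^4,j^4]$ and fails in every window is at most
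$\exp(-c\sqrt t/j)$. This is summable over integer $t$, and we conclude with
\eqref{range}. \hfill$\square$

\subsection{Proof of Theorem \ref{lattice}}\label{S33}

Here $V/a$ is a simple random walk. Put $q:=e^a$ and
\[
Z_x:=\sum_{0\le j<x}\exp\Big(V(j)-\max_{0\le k<x}V(k)\Big).
\]
Lemmata \ref{limZ} and \ref{nonunif} below show that $Z_x$ converges in law to a
variable $Z$, and that $\log Z$ is not uniform modulo $a$. Log-periodic effects
of this type go back to B.~Derrida and H.~J.~Hilhorst \cite{DH}; the point here
is that they are present for every $a$. Let us first deduce the theorem.

Suppose that it is false, and put $Y:=X/\sigma^2$. Then along a sequence
$n\to\infty$ there are couplings and integers $1\le d=o((\log n)^2)$ such that,
with probability tending to $1$, $\sup_{s\le n}|S_s-Y(\varphi(s))|\le d$ for some
$\varphi$. Choose integers $x$ with $d\ll x\ll(\log n)^2$, and set
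\[
I_\pm:=\pm[x,2x],\qquad I_\pm^{\rm in}:=\pm[x+d,2x-d],\qquad
I_\pm^{\rm out}:=\pm[x-d,2x+d].
\]
Let $N^S(I)$ and $N^Y(I)$ count the outward crossings of $I$ by $S$ up to time
$n$, and by $Y$ up to time $\varphi(n)$. Then
\begin{equation}\label{sandwich}
N^S(I_\pm^{\rm out})\le N^Y(I_\pm)\le N^S(I_\pm^{\rm in}).
\end{equation}
Write $r^S(I):=\int_Ie^V$, $r^Y(I):=\int_Ie^U$ and
$\Gamma:=\exp(x^{1/4}(\log n)^{1/2})$. Since $\log\Gamma\gg\sqrt x$, the
resistances of these intervals and of $\pm[0,3x]$ lie in
$[\Gamma^{-1/2},\Gamma^{1/2}]$ with probability tending to $1$.

In natural scale, both processes are embedded in Brownian motions. For a Brownian
motion and $0<\alpha<\beta$, the number of upcrossings of $[\alpha,\beta]$,
indexed by the local time $\ell$ at $0$, is a compound Poisson process. Its rate
is $1/(2\beta)$ and its jumps are geometric with mean $\beta/(\beta-\alpha)$. So
its mean is $\ell/(2(\beta-\alpha))$ and its variance is at most
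$\ell\beta/(\beta-\alpha)^2$. By Kolmogorov's inequality on dyadic ranges of
$\ell$, for both processes and all our intervals,
\begin{equation}\label{lln}
2r(I)N(I)/\ell\longrightarrow1\quad\text{in probability, uniformly in }\ell\ge\Gamma.
\end{equation}

By \cite{HS2}, the logarithm of the number of visits of $S$ to $0$ before time
$n$, divided by $\log n$, converges in law to a positive variable. As
$\log\Gamma=o(\log n)$, the local time of the walk exceeds $\Gamma^3$ with
probability tending to $1$. Then $N^Y(I_\pm)\ge\Gamma^2$ by \eqref{sandwich} and
\eqref{lln}, which forces the local time of $Y$ to exceed $\Gamma$. So
\eqref{lln} applies to both processes at their final times.

By Donsker's theorem, the maximum of $V$ on $I_\pm$ exceeds its maximum within
distance $d$ of the endpoints by an amount of order $\sqrt x$. Hence
$r^S(I_\pm^{\rm in})/r^S(I_\pm^{\rm out})\to1$ in probability. Now
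\eqref{sandwich} and \eqref{lln} yield
\[
\log\frac{r^S(I_+)}{r^S(I_-)}-\log\frac{r^Y(I_+)}{r^Y(I_-)}\longrightarrow0
\quad\text{in probability}.
\]
Consider the characteristic functions of the two terms at $2\pi k/a$, for an
integer $k\ne0$. The second one tends to $0$, since this term is $U(x)$ plus an
independent variable. Modulo $a$, the variables $\log r^S(I_\pm)$ are independent
copies of $\log Z_x$, so the first one tends to $|\Ee Z^{2\pi\mathrm ik/a}|^2$.
Thus $\log Z$ is uniform modulo $a$, a contradiction. \hfill$\square$

\medskip
To state the first lemma, let $\mathcal F$ be the entire function with
$\mathcal F(0)=1$ which solves
\begin{equation}\label{qdiff}
f(qz)+f(z/q)=2e^zf(z).
\end{equation}
Its coefficients are given by $(q^n+q^{-n}-2)f_n=2\sum_{k<n}f_k/(n-k)!$. They are
positive and grow at most geometrically, and \eqref{qdiff} extends the series to
$\C$.

\begin{lemma}\label{limZ}
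As $x\to\infty$, $Z_x$ converges in law to a variable $Z$ with Laplace transform
$\phi(z):=\Ee e^{-zZ}=1/(\mathcal F(z)\mathcal F(qz))$.
\end{lemma}

\begin{proof}
Condition on the position of the first maximum. Its distances to $0$ and $x$ tend
to infinity in probability. The paths seen from it to the right and to the left
are independent walks, conditioned to stay nonpositive and negative respectively.
By \cite[Lemma 2.5]{AGKV}, if a bounded adapted sequence converges almost surely
for the walk conditioned forever (Doob's transform), then its expectations under
the finite conditionings converge to the expectation of the limit. Hence $Z_x$
converges in law to $Z_++\tilde Z_+/q$. Here $Z_+$ and $\tilde Z_+$ are
independent copies of $\sum_{j\ge0}e^{V(j)}$ for the walk conditioned to stay
nonpositive forever. Until it hits $-ma$, this is the walk conditioned to hit
$-ma$ before $a$, an event of probability $1/(m+1)$.

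Fix $z>0$ and solve $v_{j+1}+v_{j-1}=2e^{zq^j}v_j$ with $v_1=0$, $v_0=1$. Then
$v_{V(k)/a}\exp(-z\sum_{j<k}e^{V(j)})$ is a martingale, so
$\Ee e^{-zZ_+}=\lim_m(m+1)/v_{-m}$. The sequence $\mathcal F_j:=\mathcal F(zq^j)$
solves the same recursion, and the Wronskian gives
\[
\frac{v_j}{\mathcal F_j}-\frac{v_{j+1}}{\mathcal F_{j+1}}
=\frac{\mathcal F(qz)}{\mathcal F_j\mathcal F_{j+1}}
\underset{j\to-\infty}{\longrightarrow}\mathcal F(qz).
\]
Therefore $\Ee e^{-zZ_+}=1/\mathcal F(qz)$.
\end{proof}

\begin{lemma}\label{nonunif}
For every $a>0$, $\log Z$ is not uniform modulo $a$.
\end{lemma}

\begin{proof}
For $\re z\ge0$, \eqref{qdiff} shows that $j\mapsto|\mathcal F(zq^j)|$ is convex.
It tends to $1$ at $-\infty$, so it is nondecreasing. Using \eqref{qdiff} again,
$|\mathcal F(qz)|\ge(2e^{\re z}-1)|\mathcal F(z)|\ge e^{\re z}$. The function
\[
\mathcal G(z):=\mathcal F(z)\sum_{j\ge0}\phi(zq^j)
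\]
is therefore holomorphic for $\re z>0$, and
\begin{equation}\label{decay}
|\mathcal G(z)|\le\sum_{j\ge0}e^{-q^j\re z}.
\end{equation}
It is positive on $(0,\infty)$. It solves \eqref{qdiff}, because
$\mathcal F(qz)\phi(z)=\mathcal F(z/q)\phi(z/q)$.

Assume that $\log Z$ is uniform modulo $a$. Then for $z>0$,
\[
\sum_{j\in\Z}zq^j\phi'(zq^j)=-\Ee\sum_{j\in\Z}zq^jZe^{-zq^jZ}=-\frac1a.
\]
By integration,
\[
\sum_{j\ge0}\phi(zq^j)=-\frac{\log z}a+\mathrm{const}-\sum_{j<0}\big(\phi(zq^j)-1\big),
\]
and the last sum is holomorphic near $0$. So $\mathcal G$ extends to a small disc
slit along the negative axis. By \eqref{qdiff} it then extends to
$\C\setminus(-\infty,0]$. On $\{\re z\le1\}$ the coefficients of \eqref{qdiff}
are bounded, so iterating it $O(\log|z|)$ times shows that $\mathcal G$ grows at
most polynomially there. On $\{\re z\ge1\}$ it is bounded, by \eqref{decay}.

Hence, for some integer $k$, $g(w):=w^{-k}\mathcal G(w^2)$ is holomorphic and
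bounded on $\{\re w\ge1\}$, and it is $O(e^{-w^2})$ on the real axis. We apply
the Phragm\'en--Lindel\"of principle to $e^{nw}g(w)$, first in the two quadrants
and then in the half-plane. This gives $|g(w)|\le e^{-n(\re w-1)}\sup|g|$ for
every $n$. So $g=0$, which contradicts the positivity of $\mathcal G$.
\end{proof}

\end{document}
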